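\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\LS}{\on{LocSys}_{\check G}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Nilp}{\on{Nilp}}
\newcommand{\coeff}{\on{coeff}}
\newcommand{\enh}{\on{enh}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\act}{\on{act}}
\newcommand{\pr}{\on{pr}}
\newcommand{\gr}{\on{gr}}
\newcommand{\hgt}{\on{ht}}
\newcommand{\RHom}{\on{RHom}}
\renewcommand{\SS}{\on{SS}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
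\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cl}{{\check\lambda}}
\newcommand{\co}{{\check\omega}}
\newcommand{\crho}{{\check\rho}}

\title[Non-vanishing of Whittaker coefficients]{A short proof of the
non-vanishing of geometric Whittaker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F{\ae}rgeman and Raskin showed that a tempered automorphic $D$-module,
and in particular a cuspidal one, is zero if its Whittaker coefficients
are. We give a short proof, valid for all reductive groups.

After the usual reduction to Hecke eigensheaves, the proof has two main
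steps. Averaging over the kernel of the Whittaker character shows that
sheaves with irregular singular support are anti-tempered. A computation
of local cohomology, using the Kashiwara--Kawai filtration, shows that
every other eigensheaf has a non-zero coefficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{A classical question}

A holomorphic cusp form is the sum of its Fourier series, so some
coefficient $a_n$ with $n\geq 1$ is non-zero unless the form vanishes.
On a reductive group, Whittaker coefficients take the place of the $a_n$.
They still detect cusp forms on $GL_n$, but they miss some cusp forms on
$GSp_4$ \cite{HPS}.

F{\ae}rgeman and Raskin \cite{FR} discovered that nothing is missed when
functions are replaced by sheaves. Their theorem later became an input to
the proof of the geometric Langlands conjecture. Our aim is to prove it
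by more elementary means.

\subsection{The geometric setting}

Let $X$ be a smooth, projective, geometrically connected curve over a
field $k$ of characteristic zero, and let $G$ be a split reductive group.
The Whittaker coefficients of an object of $D(\Bun_G)$ are assembled by a
functor
\[
\coeff^{\enh}:D(\Bun_G)\to\QCoh(\LS),
\]
recalled in \S\ref{ss:inputs}.

\begin{introthm}[F{\ae}rgeman--Raskin]\label{t:cusp}
The restriction of $\coeff^{\enh}$ to cuspidal $D$-modules is
conservative.
\end{introthm}

The sharp form of this statement involves the \emph{anti-tempered}
objects, which are defined through derived Satake \cite{AG,Ber}. They
form a subcategory closed under colimits, and the quotient by it is
$D(\Bun_G)^{\on{temp}}$. The functor $\coeff^{\enh}$ descends to this
quotient. The main theorem of \cite{FR} is:

\begin{introthm}[F{\ae}rgeman--Raskin]\label{t:temp}
The functor $\coeff^{\enh}:D(\Bun_G)^{\on{temp}}\to\QCoh(\LS)$ is
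conservative. That is, if $\coeff^{\enh}(\sF)=0$, then $\sF$ is
anti-tempered.
\end{introthm}

Cuspidal objects are left orthogonal to anti-tempered ones
\cite[Theorem A]{Ber}, so Theorem \ref{t:temp} implies
Theorem \ref{t:cusp}.

\subsection{Two results on singular support}

Call a Higgs field \emph{irregular} if all of its values are irregular
elements of $\fg$, and \emph{generically regular} otherwise. As in
\cite{FR}, Theorem \ref{t:temp} reduces to two statements over an
algebraically closed field.

\begin{introthm}\label{t:irreg}
Suppose $\sF\in D(\Bun_G)$ is ind-holonomic with regular singularities,
and that $\SS(\sF)$ consists of irregular Higgs fields. Then $\sF$ is
anti-tempered.
\end{introthm}

\begin{introthm}\label{t:reg}
Suppose $\sF$ is a Hecke eigensheaf, and that $\SS(\sF)$ contains a
generically regular Higgs field. Then the first Whittaker coefficient
$\coeff(\sF)$ is non-zero.
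\end{introthm}

\subsection{Outline of the argument}

\subsubsection{}
For Theorem \ref{t:irreg}, we average $\sF$ over the kernel of the
Iwahori--Whittaker character. The singular support stays irregular, and
this forces the result to be constant in the one remaining direction.
Integrating against the character then gives zero (\S\ref{s:irreg}).

\subsubsection{}
For Theorem \ref{t:reg}, we work near a split bundle. There a Whittaker
coefficient is the Koszul complex of commuting differential operators
$a_1,\dots,a_n$. If it vanishes, so does local cohomology along the ideal
$(a_1,\dots,a_n)$. For a suitable filtration, the associated graded of
this local cohomology is the local cohomology of a vector bundle along a
smooth subvariety. The latter lives in one degree and is non-zero
(\S\S\ref{s:local} and \ref{s:eigen}). A disconnected center requires one
more observation, made in \S\ref{s:center}.

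\subsection{Comparison with earlier work}

\subsubsection{}
The plan of passing to nilpotent sheaves and arguing through singular
support is that of \cite{FR}. We share with that paper the four general
results stated in \S\ref{ss:inputs}. We use none of the results proved
in it.

\subsubsection{}
In \cite{FR}, Theorem \ref{t:irreg} is obtained for nilpotent sheaves
from Beilinson--Bernstein localization and a theorem of Losev on
primitive ideals. Taylor \cite{Ta} recently gave a sheaf-theoretic proof
of a more general statement. He combines estimates like
Theorem \ref{t:ks}(a) with the self-duality of the big tilting sheaf and
its relation to vanishing cycles. We use the same kind of estimate, but
nothing about the Hecke category. The kernel of the character is familiar
from the Kirillov model.

\subsubsection{}
In \cite{FR}, the non-vanishing of coefficients rests on an index
formula, a theorem of Lin, miraculous duality, the exactness of tempered
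Hecke functors, and a study of affine Springer fibers. Nadler and Taylor
\cite{NT} identified the first coefficient with a microstalk, using
real Morse theory and a Maslov index computation. Bogdanova \cite{Bo1}
extended their result to other coefficients, using a transversality
statement proved on Zastava spaces. This gave a second proof for adjoint
groups. She removed the restriction on the center in \cite{Bo2}, by means
of the $2$-categorical Fourier--Mukai transform of \cite{GR}.

We take the chart of \S\ref{ss:chart} from \cite{NT}, and the idea of
choosing a minimal stratum of the nilpotent cone from \cite{Bo1}. The
microlocal theory is replaced by Proposition \ref{p:local}, which needs
no transversality and no computation of a shift. The Fourier--Mukai
transform is replaced by Proposition \ref{p:center}.

\subsubsection{}
Filtered $D$-modules are used in \cite[\S6]{FR} to prove the index
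formula. It is remarked there that a filtration with flat associated
graded would give exactness, and an unsuccessful attempt with the
Kashiwara--Kawai filtration is reported. Section \ref{s:local} carries
out that suggestion, with local cohomology in place of the coefficient
itself. The device of adding weights to orders is the Kazhdan filtration
from the theory of $W$-algebras; see \cite{GG}.

\section{Notation and background}

\subsection{Lie theory and Higgs fields}

Fix opposite Borel subgroups $B=TN$ and $B^-$, with simple roots
$\alpha_i$. Let $Z$ be the center of $G$. Fix a non-degenerate invariant
form $\kappa$ on $\fg$ and a sum $f=\sum f_i$ of negative simple root
vectors. By Kostant \cite{Ko}, every element of $f+\fb$ is regular, and
the nilpotent ones are $N$-conjugate to $f$.

Let $g$ be the genus of $X$ and $\Omega$ its canonical bundle. Theorem
\ref{t:temp} can be checked after a finite extension of $k$, so we fix a
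square root of $\Omega$, a point $x\in X(k)$, and a coordinate $t$ at
$x$. \emph{In \S\S\ref{s:irreg}--\ref{s:eigen}, the field $k$ is
algebraically closed.} We suppress cohomological shifts that do not
matter.

Using $\kappa$, we identify $T^*\Bun_G$ with the stack of Higgs bundles
$(P,\varphi)$. The nilpotent ones form the global nilpotent cone $\Nilp$,
which has pure dimension $\dim\Bun_G$ \cite{BD,Gi}.

\subsection{Sheaves}

For a smooth affine variety $S$, let $\Shv(S)\subset D(S)$ consist of the
complexes whose cohomology modules are unions of regular holonomic
submodules. For such a complex, $\SS$ denotes the union of the
characteristic varieties of these submodules. On a smooth stack, both
notions are defined on smooth charts. If $\SS(\sF)\subset\Nilp$, then
$\SS(\sF)$ is a union of irreducible components of $\Nilp$, and so is
closed.

The functors that we apply on charts commute with colimits and have
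finite amplitude. Bounds on singular support and vanishing statements for
$\Shv$ therefore follow from the case of a single regular holonomic
module.

We need two general theorems on such modules. They are proved over
$\mathbb C$, and their consequences below hold over any algebraically
closed $k$ by the Lefschetz principle.

\begin{thm}\label{t:ks}
Let $V$ be an affine space, $M$ a regular holonomic module on
$V\times S$, and $\pr:V\times S\to S$ the projection.
\begin{enumerate}
\item[(a)] If $\SS(M)\subset T^*V\times\Lambda$ with
$\Lambda\subset T^*S$ closed and conical, then
$\SS(\pr_*M)\subset\Lambda$.
\item[(b)] If every covector in $\SS(M)$ vanishes along $V$, then $M$ is
pulled back from $S$.
\end{enumerate}
\end{thm}

Under Riemann--Hilbert, (a) is a case of Tamarkin's estimate
\cite[Theorem 1.16]{GS}, and (b) follows from
\cite[Proposition 5.4.5]{KS}.

\begin{thm}[Kashiwara--Kawai]\label{t:kk}
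A regular holonomic module $M$ on a smooth variety has a good filtration
such that $\gr M$ is killed by the radical ideal of $\SS(M)$.
\end{thm}

The analytic statement is \cite[Corollary 5.1.11]{KK}. To get the
algebraic one, apply it to the direct image of $M$ on a smooth projective
compactification and use GAGA.

\subsection{Whittaker coefficients}\label{ss:coeff}

For a $T$-bundle $P_T$ and a weight $\omega$, write $\sL_\omega$ for the
associated line bundle. For a dominant coweight $\cl$, put
$P_\cl=\crho(\Omega)(-\cl\cdot x)$. This bundle comes with inclusions
$s_i:\sL_{\alpha_i}\to\Omega$, which define a nilpotent Higgs field
$f_\cl=\sum s_if_i$.

Let $\Bun_N^\cl$ classify $B$-bundles whose induced $T$-bundle is
identified with $P_\cl$. The $s_i$ give a function
\[
\psi:\Bun_N^\cl\to\textstyle\prod_iH^1(X,\sL_{\alpha_i})\to
H^1(X,\Omega)=\mathbb A^1 .
\]
The coefficient $\coeff_\cl(\sF)$ is the de Rham cohomology of the
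$!$-pullback of $\sF$ to $\Bun_N^\cl$, twisted by $e^{-\psi}$. (The sign
plays no role.) We put $\coeff=\coeff_0$.

Since $\fn^\perp=\fb$, a Higgs field $\varphi$ at a point of $\Bun_N^\cl$
restricts to the covector $d\psi$ exactly when
$\varphi\in f_\cl+\fb\otimes\Omega$.

\subsection{Four inputs}\label{ss:inputs}

\subsubsection{The spectral action}\label{sss:spectral}
By Gaitsgory \cite[\S4]{Ga}, the Hecke action extends to an action
$\star$ of $\QCoh(\LS)$ on $D(\Bun_G)$. The functor $\coeff^{\enh}$ is
characterized by
\[
\coeff(\sE\star\sF)=\Gamma\big(\LS,\sE\otimes\coeff^{\enh}(\sF)\big).
\]
A \emph{Hecke eigensheaf} with eigenvalue $\sigma\in\LS(k)$ is an object
coming from $D(\Bun_G)\otimes_{\QCoh(\LS)}\mathsf{Vect}$, where the
tensor product is formed using $\sigma$. An example is
$\sigma_*\sO\star\sF$, for any $\sF$. The Hecke functor of a
representation $V$ at a point sends an eigensheaf to a sum of $\dim V$
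copies of itself.

\subsubsection{The Casselman--Shalika formula}\label{sss:cs}
By \cite[Theorems 3 and 4]{FGV}, $\coeff_\cl$ is the composition of
$\coeff$ with the Hecke functor at $x$ of an irreducible representation.
So an eigensheaf killed by $\coeff$ is killed by every $\coeff_\cl$.

\subsubsection{Eigensheaves are nilpotent}\label{sss:agkrrv}
By \cite[Proposition 14.5.3 and Corollary 16.5.6]{AGKRRV}, a Hecke
eigensheaf lies in $\Shv(\Bun_G)$ and has singular support in $\Nilp$.

\subsubsection{A criterion for anti-temperedness}\label{sss:beraldo}
Let $I^+\subset G[[t]]$ be the preimage of $N$, and put
$I=\Ad_{t^{-\crho}}I^+$. Define a character $\psi$ of $I$ by
$d\psi(\Ad_{t^{-\crho}}\xi)=\kappa(f,\xi(0))$. The loop group acts on the
space $\Bun_G^{\infty x}$ of bundles with full level structure at $x$.

By Beraldo \cite[Theorem 1.4.8]{Ber}, $\sF$ is anti-tempered if and only
if its pullback to $\Bun_G^{\infty x}$ is killed by Whittaker
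$!$-averaging for $N((t))$. On $G[[t]]$-equivariant objects, this functor
factors through $!$-averaging for $(I,\psi)$. The latter agrees with
$*$-averaging, because the basic Iwahori--Whittaker sheaf is a clean
extension \cite[\S2.2]{ABBGM}. Thus \emph{$\sF$ is anti-tempered if
$\Av_*^{I,\psi}(\sF)=0$.}

\part{Irregular covectors}

\section{Averaging over the kernel of the character}\label{s:irreg}

\subsection{A statement for unipotent groups}

Let a unipotent group $H$ act on a smooth stack $\sY$, with moment map
$\mu$. Let $\psi:H\to\mathbb G_a$ be a non-trivial character.

\begin{prop}\label{p:av}
Let $\Lambda\subset T^*\sY$ be closed, conical and $H$-stable, and
suppose that $d\psi\notin\mu(\Lambda)$. Then $\Av_*^{H,\psi}(\sF)=0$ for
every $\sF\in\Shv(\sY)$ with $\SS(\sF)\subset\Lambda$.
\end{prop}

\begin{proof}
Let $S\to\sY$ be a smooth affine chart. The action map
$\act:H\times S\to\sY$ is smooth. It pulls a covector $\xi$ at $h\cdot s$
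back to the covector with components $\mu(\xi)$ along $H$ and
$h^{-1}\xi$ along $S$. On $S$, the averaging functor is given by
$\pr_*(\act^!(-)\otimes e^{-\psi})$.

Put $U=\ker\psi$ and $\sG=\Av_*^U(\sF)$. Since $\Lambda$ is $U$-stable,
Theorem \ref{t:ks}(a) shows that $\SS(\sG)\subset\Lambda$. Since $\sG$ is
$U$-equivariant, $\mu$ maps $\SS(\sG)$ into
$\on{Lie}(U)^\perp=k\cdot d\psi$. But $\Lambda$ is conical and
$d\psi\notin\mu(\Lambda)$, so $\mu$ vanishes on $\SS(\sG)$.

By Theorem \ref{t:ks}(b), $\act^!\sG$ is now built from modules pulled
back from $S$. As $e^{-\psi}$ has no de Rham cohomology on $H$, we get
$\Av_*^{H,\psi}(\sG)=0$. Finally,
$\Av_*^{H,\psi}\circ\Av_*^U=\Av_*^{H,\psi}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:irreg}}

If $G$ is a torus, no Higgs field is irregular and $\sF=0$. Otherwise,
let $J$ be the conjugate under $t^{-\crho}$ of a congruence subgroup,
deep enough that $J\subset G[[t]]$. Then $H=I/J$ acts on
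$\sY=\Bun_G^{\infty x}/J$, which is smooth over $\Bun_G$.

A covector on $\sY$ is a Higgs field $\varphi$ with a pole of bounded
order at $x$, and $\mu(\varphi)$ is its residue pairing with
$\on{Lie}(I)$. Let $\Lambda$ consist of the fields that are irregular on
$X\setminus x$. This set is closed, conical and $H$-stable, and it
contains the singular support of the pullback of $\sF$.

The equation $\mu(\varphi)=d\psi$ says that
\[
\Ad_{t^{\crho}}\varphi\in t^{-1}\big(f+\fb+t\fg[[t]]\big)\,dt .
\]
The leading term is then regular, so $\varphi\notin\Lambda$. Proposition
\ref{p:av} gives $\Av_*^{I,\psi}(\sF)=0$, and \S\ref{sss:beraldo}
applies. \qed

\part{Regular covectors}

\section{A non-vanishing criterion in finite dimensions}\label{s:local}

\subsection{Statement of the result}\label{ss:local}

Let $Y$ be a smooth affine variety with a $\Gm$-action, so that $\sO(Y)$
is graded by \emph{weight}. Suppose we are given:
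\begin{itemize}
\item \'etale coordinates $z_1,\dots,z_n$ on $Y$, homogeneous of weights
$w_i$, with $w_i>0$ exactly for $i\leq m$;
\item a function $\psi=\sum_{i\leq m}c_iz_i$ of weight one, with
$c_i\in k$.
\end{itemize}
We assume that $(z_1,\dots,z_m)$ identifies
$Y_+=\{z_{m+1}=\dots=z_n=0\}$ with $\mathbb A^m$. Let $L\subset T^*Y$ be
the set of covectors at points of $Y_+$ that restrict to $d\psi$ on
$Y_+$.

Let $\Lambda\subset T^*Y$ be a closed conical subvariety of pure
dimension $n$. Assume that $W=(\Lambda\cap L)_{\on{red}}$ is smooth, lies
in the smooth locus of $\Lambda$, and has pure codimension $c$ in
$\Lambda$.

\begin{prop}\label{p:local}
Let $\sF\in\Shv(Y)$ have singular support in $\Lambda$, and suppose that
its cohomology modules admit gradings compatible with that of $\sO(Y)$.
If $\SS(\sF)$ meets $L$, then
\[
C_{\on{dR}}\big(Y_+,\ \sF|^!_{Y_+}\otimes e^{-\psi}\big)\neq 0 .
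\]
\end{prop}

\subsection{Local cohomology}

Consider the commuting operators
\[
a_i=\partial_i-c_i\quad(i\leq m),\qquad a_i=z_i\quad(i>m).
\]
They make every $D$-module on $Y$ a module over $R=k[a_1,\dots,a_n]$. The
complex in the proposition is the Koszul complex $\RHom_R(k,\sF)$, where
$k=R/\fm$ and $\fm=(a_1,\dots,a_n)$. We will study instead
\[
R\Gamma_\fm(-)=\on{colim}_e\RHom_R(R/\fm^e,-).
\]

\begin{lem}\label{l:local}
Let $M$ be a graded regular holonomic module with
$\SS(M)\subset\Lambda$. Then $H^i_\fm(M)=0$ for $i\neq c$. If $\SS(M)$
meets $L$, then $H^c_\fm(M)\neq0$.
\end{lem}

\begin{proof}
\step{1} \emph{A filtration with locally free associated graded.}
Choose a filtration $F$ as in Theorem \ref{t:kk}. The condition on it is
that an operator $P$ of order $l$ whose symbol vanishes on $\SS(M)$ maps
$F_jM$ into $F_{j+l-1}M$. It suffices to check this for homogeneous $P$.
So the condition persists if we replace each $F_jM$ by the span of the
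homogeneous components of its elements. The new filtration is still good,
and we assume from now on that each $F_jM$ is graded.

Put $E=\gr^FM$. An operator $P$ as above induces an endomorphism
$\nabla$ of $E$, and
\[
\nabla(hv)=h\nabla(v)+\{\sigma(P),h\}v
\]
for $h\in\sO(T^*Y)$ and $v\in E$. As $\SS(M)$ is Lagrangian, the vector
fields $\{\sigma(P),-\}$ span its tangent space at every smooth point. On
the smooth locus, the Fitting ideals of $E$ are therefore stable under
all derivations, and $E$ is locally free.

Now $\SS(M)$ is a union of components of $\Lambda$, so $E$ is a vector
bundle on $\Lambda$ near $W$. Since $W$ is smooth and $T^*Y$ is affine,
\begin{equation}\label{eq:classical}
H^i_L(E)=0\text{ for }i\neq c,\qquad
H^c_L(E)\neq0\text{ if }\SS(M)\cap L\neq\emptyset .
\end{equation}

\step{2} \emph{The Kazhdan filtration.}
Let $M_w$ be the weight $w$ part of $M$, and put
\[
\widetilde M_j=\bigoplus_wF_{j-w}M_w,\qquad
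\widetilde M=\bigoplus_j\widetilde M_j .
\]
The $\widetilde M_j$ form an exhaustive filtration of $M$ with associated
graded $E$. The operator $a_i$ has degree $1-w_i$ for $i\leq m$, and
degree $w_i$ for $i>m$. (Here we use that $c_i=0$ unless $w_i=1$.) So
$\widetilde M$ is a graded $R$-module, and \emph{the generators of $R$
have degrees $\leq0$}. If $\zeta_i$ is the symbol of $\partial_i$, then
the $a_i$ act on $E$ by the functions $\zeta_i-c_i$ and $z_i$ that cut
out $L$.

This filtration of $M$ need not be bounded below. The next step
substitutes for that property.

\step{3} \emph{The complex $\RHom_R(k,\widetilde M)_j$ is acyclic for
$j\ll0$.}
Write the Koszul complex of $M$ as
$C=M\otimes\bigwedge(\theta_1,\dots,\theta_n)$, with differential
\[
\textstyle d=\sum a_i\theta_i=d_0-\sum_{i\leq m}c_i\theta_i .
\]
Give $\theta_i$ order $-1$ and weight $w_i$ if $i\leq m$, and order $0$
and weight $-w_i$ if $i>m$. Then $d_0$ preserves the weight and the order
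filtration $F$, while $d-d_0$ raises the weight by one and lowers the
order by one. The complex in question is $\bigoplus_wF_{j-w}C_w$.

The cohomology of $\gr^F(C,d_0)$ is a finitely generated module over
\[
\sO(T^*Y)/(\zeta_1,\dots,\zeta_m,z_{m+1},\dots,z_n)
=k[z_1,\dots,z_m,\zeta_{m+1},\dots,\zeta_n].
\]
This ring has no negative weights, so the cohomology vanishes in weights
below some $w_*$. Since $F$ is bounded below, every complex
$(F_lC_w,d_0)$ with $w<w_*$ is acyclic.

For $j\ll0$ we have $F_{j-w}C_w=0$ for all $w\geq w_*$. Our complex is
then the union, as $v\to-\infty$, of the subcomplexes
$\bigoplus_{v\leq w<w_*}F_{j-w}C_w$. Each of these is a finite extension
of acyclic complexes.

\step{4} \emph{Conclusion.}
Let $Q_j$ be the degree $j$ part of $R\Gamma_\fm(\widetilde M)$. Each
$R/\fm^e$ is a finite extension of copies of $k$ placed in degrees
$\leq0$. By Step 3, $Q_j$ is therefore acyclic for $j\ll0$. Moreover,
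\[
\on{Cone}(Q_{j-1}\to Q_j)=R\Gamma_L(E)_j,\qquad
\on{colim}_jQ_j=R\Gamma_\fm(M).
\]
By \eqref{eq:classical} and induction on $j$, each $Q_j$ has cohomology
only in degree $c$. The groups $H^c(Q_j)$ then form an exhaustive
filtration of $H^c_\fm(M)$ with associated graded $H^c_L(E)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:local}}

Each $H^i(\sF)$ is a union of graded regular holonomic submodules, and so
is each of its graded quotients. By Lemma \ref{l:local}, all these
modules have local cohomology only in degree $c$. The functor
$R\Gamma_\fm$ has finite amplitude, so
\[
H^{i+c}R\Gamma_\fm(\sF)=H^c_\fm(H^i(\sF))\supset H^c_\fm(M)
\]
for every graded regular holonomic $M\subset H^i(\sF)$. Choosing $i$ and
$M$ so that $\SS(M)$ meets $L$, we find that $R\Gamma_\fm(\sF)\neq0$.
This would be impossible if $\RHom_R(k,\sF)$ were zero. \qed

\section{Translation by the center}\label{s:center}

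\subsection{Statement of the result}

The group of $Z$-bundles on $X$ acts on $\Bun_G$.

\begin{prop}\label{p:center}
The singular support of a Hecke eigensheaf $\sF$ is stable under
translation by $Z$-bundles.
\end{prop}

When $Z$ is connected, the first paragraph of the proof suffices. The
general case is needed because the strata in \S\ref{s:eigen} can be
disconnected, as Bogdanova observed \cite{Bo1}. For $SL_2$, the lowest
stratum has one component for each square root of $\Omega$.

\subsection{Proof of Proposition \ref{p:center}}

\step{1} For a coweight $\check\nu$ of $Z^\circ$ and a point $u\in X$,
translation by $\sO(\check\nu\cdot u)$ is the Hecke functor of a
character of $\check G$. It preserves $\sF$ up to isomorphism. Such
bundles generate the group of $Z^\circ$-bundles.

Let $\co$ be a minuscule coweight of the adjoint group, and choose $r>0$
with $r\co$ in the coroot lattice. Then $r\co$ restricts to a
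homomorphism $\epsilon:\boldsymbol\mu_r\to Z$. Minuscule coweights
represent all non-zero classes modulo the coroot lattice, so the images
of these homomorphisms generate $\pi_0(Z)$. Also, $H^1(X,A)=A^{2g}$ for a
finite abelian group $A$. It is thus enough to treat translation by
$\epsilon(\eta)^{-1}$, where $\eta$ is a $\boldsymbol\mu_r$-torsor. We
will join $\eta$ to the trivial torsor by a family of Hecke functors.

\step{2} Let $\sX$ classify points $u,v\in X$ together with a line bundle
$\eta$ and an isomorphism $\eta^{\otimes r}\simeq\sO(u-v)$. This stack is
\'etale over $X^2$. It is connected, since $\pi_1(X)$ surjects onto the
fundamental group of the Jacobian.

Put $G'=(G\times\Gm)/\{(\epsilon(\zeta),\zeta)\}$. The character
$(h,z)\mapsto z^r$ of $G'$ has kernel $G$, and it pairs to $1$ with the
minuscule coweight $\co'=(\co,1/r)$. Given a $G$-bundle $P$ and a point
of $\sX$, form the $G'$-bundle $P\otimes\eta$. Modify it at $u$ and then
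at $v$, with the opposite types $\pm\co'$ that cancel $\sO(u-v)$. The
result is again a $G$-bundle. These data form a correspondence
\[
\Bun_G\times\sX\xleftarrow{\ p\ }\sH\xrightarrow{\ q\ }\Bun_G .
\]
The map $p$ is a tower of two partial flag bundles, and $q$ is smooth by
symmetry. Put $\sG=p_*q^!\sF$.

At a point $(x,x,\eta)$ of $\sX$, the restriction of $\sG$ is obtained
from $\sF$ by applying a Hecke functor at $x$ and pulling back along
translation by $\epsilon(\eta)^{-1}$. The kernel of this Hecke functor is
the convolution of two minuscule IC sheaves, so it is a non-zero perverse
sheaf. The restriction is therefore a non-empty sum of copies of the
translate of $\sF$.

\step{3} We claim that $\SS(\sG)\subset\Nilp\times\sX$, with zero
component along $\sX$. This is the computation of Nadler and Yun
\cite{NY}, which we recall. The stack $\sH$ is \'etale over a two-step
Hecke stack for $G/\epsilon(\boldsymbol\mu_r)$, so we may compute there,
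one modification at a time.

Consider a modification $P\dashrightarrow P'$ at a moving point $u$,
given in local trivializations by $(t-u)^{\pm\co}$. Suppose a covector
$\varphi'$ at $P'$ and a covector $(\varphi,\xi)$ at $(P,u)$ have the
same pullback to the Hecke stack. Varying the bundles shows that
$\varphi=\varphi'$ away from $u$. Neither field has a pole, so
$\varphi(u)$ lies in the parabolic subalgebra determined by the
modification. Varying $u$ gives $\xi=\pm\kappa(\co,\varphi(u))$. Now
$\kappa(\co,-)$ is a character of that parabolic, so $\xi=0$ when
$\varphi'$ is nilpotent. The claim follows from \S\ref{sss:agkrrv} and
the standard bounds for smooth pullback and proper pushforward.

\step{4} By dimension, $\SS(\sG)$ is a union of components of
$\Nilp\times\sX$. As $\sX$ is irreducible,
$\SS(\sG)=\Lambda'\times\sX$ for some $\Lambda'\subset\Nilp$. Restriction
to any point of $\sX$ is non-characteristic. It is therefore exact up to
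shift, and the restriction of $\sG$ has singular support exactly
$\Lambda'$ \cite[Theorem 4.7]{Ka}. Comparing the points $(x,x,\eta)$ and
$(x,x,\sO)$ proves the proposition. \qed

\section{Whittaker coefficients of eigensheaves}\label{s:eigen}

We now prove Theorem \ref{t:reg}. Fix $\sF$ as in the theorem and put
$\Lambda=\SS(\sF)\subset\Nilp$.

\subsection{Strata of the nilpotent cone}

A generically regular nilpotent Higgs bundle has a unique $B^-$-reduction
for which $\varphi$ takes values in $\fn^-$. Let $P_T$ be the induced
$T$-bundle. The simple root components of $\varphi$ are non-zero maps
$s_i:\sL_{\alpha_i}\to\Omega$. Define the \emph{type} of the Higgs bundle
to be $\cl=(2g-2)\crho-\deg P_T$. It is dominant, because $s_i$ has
$(\cl,\alpha_i)$ zeros. Its \emph{height} is $\hgt(\cl)=(\cl,2\rho)\geq0$.

Let $V$ be the irreducible representation of highest weight $2\rho$. A
$B^-$-reduction of $P$ gives a line subbundle $\sL_{-2\rho}$ and a
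quotient line bundle $\sL_{2\rho}$ of $V_P$.

The following is standard; see \cite[\S2.10.3]{BD}.

\begin{lem}\label{l:strata}
The Higgs bundles of type $\cl$ form a locally closed substack
$\Nilp^\cl$, which is smooth of pure dimension $\dim\Bun_G$. If a
specialization of generically regular nilpotent Higgs bundles changes the
type, then it strictly increases the height.
\end{lem}

\begin{proof}
Deformations of the $B^-$-bundle together with $\varphi$ are governed by
the complex $\on{ad}\varphi:\fb^-\to\fn^-\otimes\Omega$. This map is
generically onto, so there are no obstructions. By Serre duality the
dimension is $-\chi(\fb^-)-\chi(\fg/\fb^-)=\dim\Bun_G$. The reduction is
unique, so the stack of such pairs maps monomorphically to $T^*\Bun_G$.

In a one-parameter family, the line $\sL_{-2\rho}\subset V_P$ on the
generic fiber extends to a subsheaf on the special fiber. Its saturation
defines the reduction there. If the subsheaf is already saturated, the
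reduction extends over the family. If not, saturating raises its degree,
and hence the height. This proves the second assertion, and local
closedness follows from the valuative criterion.
\end{proof}

\subsection{A minimal stratum}

Among the types $\cl$ for which $\Lambda$ meets $\Nilp^\cl$, fix one of
minimal height.

\begin{lem}\label{l:min}
The point $(P_\cl,f_\cl)$ lies in $\Lambda$, and $\Lambda$ is smooth
there.
\end{lem}

\begin{proof}
Take a component of $\Lambda$ that meets $\Nilp^\cl$. By minimality and
Lemma \ref{l:strata}, its generic point lies in $\Nilp^\cl$. Comparing
dimensions, we see that $\Lambda$ coincides with $\Nilp^\cl$ near every
point of their intersection. So $\Lambda$ is smooth at these points, and
it contains a connected component of $\Nilp^\cl$.

Let $\sA$ be the stack of data $(P_T,(s_i))$ of type $\cl$. It maps to
$\Nilp^\cl$ by $\varphi=\sum s_if_i$. Conjugating by $\crho$ and
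rescaling $\varphi$ degenerates any point of $\Nilp^\cl$ to one of this
form. Hence $\Lambda$ contains the image of a connected component of
$\sA$.

Taking the divisors of the $s_i$ maps $\sA$ to the connected variety
$\prod_i\on{Sym}^{(\cl,\alpha_i)}X$. This map is a base change of the map
$\Bun_T\to\Bun_{T/Z}$ in a fixed degree. Up to a gerbe it is smooth and
proper, so it is surjective on each component of $\sA$. Thus $\Lambda$
contains a point coming from $\sA$ whose divisors are
$(\cl,\alpha_i)\cdot x$. Such a point differs from $(P_\cl,f_\cl)$ by a
$Z$-bundle, and Proposition \ref{p:center} applies.
\end{proof}

\begin{lem}\label{l:meet}
Let $P\in\Bun_N^\cl$, and let $\varphi\in f_\cl+\fb\otimes\Omega$ be a
Higgs field on it that lies in $\Lambda$. Then $(P,\varphi)$ is
isomorphic to $(P_\cl,f_\cl)$, compatibly with the structure of a point
of $\Bun_N^\cl$.
\end{lem}

\begin{proof}
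Away from $x$, Kostant's theorem shows that $\varphi$ is pointwise
$N$-conjugate to $f_\cl$. So $\varphi$ is generically regular, and its
$B^-$-reduction is transverse to the given $B$-reduction away from $x$.
The two reductions give maps
\[
\sL_{2\rho}\to V_P\to\sL'_{2\rho},
\]
whose composite vanishes exactly where transversality fails. If it
vanished at $x$, then $\deg\sL'_{2\rho}>\deg\sL_{2\rho}$, and $\varphi$
would have height less than $\hgt(\cl)$. So the reductions are transverse
everywhere, and their intersection splits $P$. In this splitting
$\varphi$ lies in both $\fn^-\otimes\Omega$ and
$f_\cl+\fb\otimes\Omega$, so it equals $f_\cl$.
\end{proof}

\subsection{A chart}\label{ss:chart}

Fix $\ell\gg0$ and a trivialization $\tau$ of the $T$-bundle $P_\cl$ on
the divisor $\ell x$. Let $\sY$ classify $G$-bundles trivialized on
$\ell x$, and let $y=(P_\cl,\tau)\in\sY$. Over a fixed quasi-compact
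neighborhood of $P_\cl$, the stack $\sY$ is a smooth quasi-projective
variety. Let $\Gm$ act by changing the trivialization through $2\crho$.
The point $y$ is fixed, so it has a stable affine neighborhood $Y$
\cite{Su}. All weights on $\sO(Y)$ are even, and we divide them by two.

Let $Y_+$ classify points of $\Bun_N^\cl$ with a trivialization on
$\ell x$ that lifts $\tau$. It is a torsor over $\Bun_N^\cl$ for the
unipotent group $H=N(k[t]/t^\ell)$. Filtering $N$ by height exhibits
$Y_+$ as an iterated affine bundle, and $\Gm$ contracts it to $y$. In
particular $Y_+$ maps into $Y$. On tangent spaces at $y$, this map is
\[
H^1\big(X,\fn_{P_\cl}(-\ell x)\big)\hookrightarrow
H^1\big(X,\fg_{P_\cl}(-\ell x)\big),
\]
the inclusion of the part of positive weight.

Choose homogeneous functions $z_1,\dots,z_n$ that form a system of
parameters at $y$, the first $m$ being those of positive weight. The
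others vanish on $Y_+$. By the graded Nakayama lemma, $(z_1,\dots,z_m)$
identifies $Y_+$ with $\mathbb A^m$. The function $\psi$ on $Y_+$ has
weight one, so it is linear in these coordinates.

A closed stable subset of $Y$ that avoids $y$ can be removed by inverting
an invariant function equal to $1$ at $y$, and this does not change
$Y_+$. We first remove the locus where the $z_i$ are not \'etale
coordinates. We then remove the other components of
$\{z_{m+1}=\dots=z_n=0\}$. We are now in the setting of
\S\ref{ss:local}.

\subsection{Proof of Theorem \ref{t:reg}}

Let $\sF_Y$ and $\Lambda_Y$ be the pullbacks of $\sF$ and $\Lambda$ to
$Y$. The map $Y\to\Bun_G$ is $\Gm$-invariant, so the cohomology modules
of $\sF_Y$ are graded. (To match our convention on $\sO(Y)$, replace each
weight $w$ by $\lfloor w/2\rfloor$.)

By \S\ref{ss:coeff}, a point of $\Lambda_Y\cap L$ is a pair
$(P,\varphi)$ as in Lemma \ref{l:meet}, together with a trivialization on
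$\ell x$ lifting $\tau$. By Lemmas \ref{l:min} and \ref{l:meet}, these
points form a single $H$-orbit in $T^*\sY$, and $\Lambda_Y$ is smooth
along it. An orbit is smooth and of pure dimension. So Proposition
\ref{p:local} applies, and gives
\[
C_{\on{dR}}\big(Y_+,\ \sF_Y|^!_{Y_+}\otimes e^{-\psi}\big)\neq0 .
\]
As $H$ is unipotent, this complex is $\coeff_\cl(\sF)$ up to shift. By
\S\ref{sss:cs}, $\coeff(\sF)\neq0$. \qed

\part{Conservativeness}

\section{From eigensheaves to all \texorpdfstring{$D$}{D}-modules}

We finish with the reduction used in \cite[\S21]{AGKRRV} and \cite{FR}.
The field $k$ is again arbitrary of characteristic zero.

\subsection{Proof of Theorem \ref{t:temp}}

Suppose $\coeff^{\enh}(\sF)=0$. Let $\mathcal C\subset\QCoh(\LS)$ consist
of the objects $\sE$ for which $\sE\star\sF$ is anti-tempered. This
subcategory is closed under shifts, colimits and direct summands. We must
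show that it contains $\sO$.

\step{1} Let $\sigma$ be a point of $\LS$ with values in an algebraically
closed extension $k'$ of $k$. Then $\sF_\sigma=\sigma_*\sO\star\sF$ is
the restriction of scalars of a Hecke eigensheaf over $k'$. Both $\coeff$
and anti-temperedness are compatible with restriction of scalars, so we
may work over $k'$.

By \S\ref{sss:spectral}, $\coeff(\sF_\sigma)=0$. By Theorem \ref{t:reg},
the singular support of $\sF_\sigma$ is irregular. By \S\ref{sss:agkrrv}
and Theorem \ref{t:irreg}, $\sF_\sigma$ is anti-tempered. Hence
$\sigma_*\sO\in\mathcal C$.

\step{2} Let $\pi:S\to\LS$ be the $\check G$-torsor of local systems
framed at $x$. It is a quasi-smooth derived scheme of finite type, so
$\sO_S$ is a finite extension of shifted coherent sheaves.

Every coherent sheaf on $S$ is built from residue fields by shifts and
colimits. This follows by Noetherian induction: for an integral closed
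subscheme $S'$, the quotient $k(S')/\sO_{S'}$ is a union of coherent
sheaves of smaller support. A residue field is a summand of its algebraic
closure, so Step 1 gives $\pi_*\sO_S\in\mathcal C$. Since $\check G$ is
reductive, $\sO$ is a summand of $\pi_*\sO_S$. \qed

\end{document}
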